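\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\Pra}{\mathsf{Pr}}
\newcommand{\Ra}{\mathsf{Ra}}
\newcommand{\Nu}{\mathsf{Nu}}
\newcommand{\LL}{\mathsf{L}_{\mathsf s}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\re}{\operatorname{Re}}

\title[]{Bounds on heat flux for three-dimensional\\ Rayleigh--B\'enard convection at every slip length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the Nusselt number for Rayleigh--B\'enard convection between Navier-slip, fixed temperature plates in any dimension. Every Leray--Hopf solution obeys $\Nu\lesssim\Ra^{\frac25}+\Pra^{-\frac14}\Ra^{\frac12}$, uniformly in the slip length $\LL\in[0,\infty]$. The ultimate scaling is therefore impossible whenever $\Pra\to\infty$, however slowly. A second bound, for small slip, gives $\Nu\lesssim\Ra^{\frac13}(\log\Ra)^{\frac16}+\Pra^{-\frac12}\Ra^{\frac12}$ for no-slip plates. At infinite Prandtl number and $\LL=\Ra^{-\alpha}$, $\alpha\ge0$, we obtain the exponent $\max\{\frac13,\frac{2-\alpha}5\}$ up to logarithms.
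\end{abstract}

\maketitle

\section{Introduction}

A layer of fluid heated from below starts to move once the Rayleigh number $\Ra$ is large enough, and the motion carries heat upward. The Nusselt number $\Nu$ measures this heat flux in units of the conductive one. Its growth as $\Ra\to\infty$ is the central question about the system. The marginal stability theory of Malkus \cite{M54} predicts $\Nu\sim\Ra^{\frac13}$. The theories of Kraichnan and Spiegel \cite{K62,S71} predict an ``ultimate regime'' with exponent $\frac12$. The bound $\Nu\lesssim\Ra^{\frac12}$ of Howard and Doering--Constantin \cite{H63,DC96} holds for all impermeable plates and all Prandtl numbers $\Pra$, and one would like to know when it can be improved.

The available answers depend on the velocity boundary condition. For no-slip plates and $\Pra=\infty$ the exponent $\frac13$ is an upper bound \cite{CD99,DOR06,OS11,CM25}. At finite $\Pra$, Choffrut--Nobili--Otto \cite{CNO16} proved
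\begin{equation}\label{cno}
\Nu\lesssim(\Ra\log\Ra)^{\frac13}+\Pra^{-\frac12}(\Ra\log\Ra)^{\frac12}.
\end{equation}
For free-slip plates, Whitehead--Doering \cite{WD11,WD12} obtained the exponent $\frac5{12}$ in two dimensions, and in three dimensions at $\Pra=\infty$. Ding--Jin--Li--Wen \cite{DJLW26} recently lowered it to $\frac25$ in both settings. The Navier condition connects these two cases through a slip length $\LL$. Drivas--Nguyen--Nobili \cite{DNN22} and Bleitner--Nobili \cite{BN24} gave two-dimensional bounds which recover $\frac5{12}$ as $\LL\to\infty$, but which do not reach \eqref{cno} as $\LL\to0$. At $\Pra=\infty$, Seis \cite{S26} obtained the no-slip scaling for small $\LL$ and the exponent $\frac5{12}$ for large $\LL$.

Much less is known for a three-dimensional fluid with inertia that slips on the plates. Vortex stretching destroys the vorticity balances behind \cite{WD11,DNN22,BN24,DJLW26}, while \cite{CNO16} controls inertia through the vanishing of the velocity at the wall. To our knowledge, the only improvement of $\Ra^{\frac12}$ in this setting is the perturbative result of Wang--Whitehead \cite{WW13}, which concerns free slip and small $\Ra/\Pra$. In this paper we treat all slip lengths and all Prandtl numbers by one method, which makes no use of a vorticity balance.

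Let $\Omega=\T\times(0,1)$, where $\T$ is a flat torus of dimension $d-1\geq1$ with arbitrary periods. We write points as $(y,z)$ and the velocity as $u=(v,w)$, with $w$ the vertical component. The system is
\begin{align}
\Pra^{-1}(\p_tu+u\cdot\nabla u)+\nabla p-\Delta u&=\Ra\,Te_d,\qquad\nabla\cdot u=0&&\text{in }\Omega,\label{e1}\\
\p_tT+u\cdot\nabla T&=\Delta T&&\text{in }\Omega,\label{e2}\\
w=0,\qquad\LL\p_zv&=v,\qquad\ \ T=1&&\text{on }\{z=0\},\label{e3}\\
w=0,\qquad\LL\p_zv&=-v,\qquad T=0&&\text{on }\{z=1\}.\label{e4}
\end{align}
Here $\LL=0$ is no slip, and $\LL=\infty$ stands for $\p_zv=0$.

By a \emph{solution} we mean a Leray--Hopf solution with $0\le T\le1$, a range preserved by the maximum principle. Thus $T\in L^2_{\rm loc}H^1$ takes its boundary values and solves \eqref{e2} weakly. The velocity $u\in L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}H^1$ is weakly continuous in time, divergence free and tangent to the plates, and it vanishes on them if $\LL=0$. For smooth fields $\varphi$ obeying the same constraints,
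\begin{equation}\label{weak}
\frac1\Pra\Big(\frac{\rm d}{{\rm d}t}\int_\Omega u\cdot\varphi-\int_\Omega u\otimes u:\nabla\varphi\Big)+\int_\Omega\nabla u:\nabla\varphi+\frac1\LL\int_{\p\Omega}u\cdot\varphi=\Ra\int_\Omega T\varphi\cdot e_d,
\end{equation}
and for all $\tau>0$
\begin{equation}\label{energy}
\int_0^\tau\Big(\int_\Omega|\nabla u|^2+\frac1\LL\int_{\p\Omega}|u|^2\Big)\rmd t\le\frac1{2\Pra}\int_\Omega|u_0|^2+\Ra\int_0^\tau\!\!\int_\Omega wT\rmd t .
\end{equation}
Boundary integrals are omitted if $\LL\in\{0,\infty\}$. If $\Pra=\infty$, the terms with $\Pra^{-1}$ are omitted and we only ask that $u\in L^2_{\rm loc}H^1$. The Nusselt number is
\[
\Nu:=1+\limsup_{\tau\to\infty}\frac1{\tau|\T|}\int_0^\tau\!\!\int_\Omega wT\rmd t .
\]
Finally, set $\Theta(L):=L\log(1+1/L)$, with $\Theta(0)=0$ and $\Theta(\infty)=1$. Our result is the following.

\begin{thm}\label{main}
Let $d\ge2$, $\Ra\ge2$, $0<\Pra\le\infty$ and $0\le\LL\le\infty$. Every solution of \eqref{e1}--\eqref{e4} satisfies the following bounds.
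\begin{itemize}
\item For all values of the parameters,
\begin{equation}\label{b1}
\Nu\lesssim\Ra^{\frac25}+\Pra^{-\frac14}\Ra^{\frac12}.
\end{equation}
\item If $\LL<\infty$, then
\begin{equation}\label{b2}
\Nu\lesssim\Ra^{\frac13}(\log\Ra)^{\frac16}+\Pra^{-\frac12}\Ra^{\frac12}+\LL^{\frac12}\Ra^{\frac12}(\log\Ra)^{\frac14}+\LL\Pra^{-1}\Ra .
\end{equation}
\item If $\Pra=\infty$, then
\begin{equation}\label{b3}
\Nu\lesssim\Ra^{\frac13}(\log\Ra)^{\frac16}+\Theta(\LL)^{\frac15}\Ra^{\frac25}.
\end{equation}
\end{itemize}
The implicit constants depend only on $d$.
\end{thm}

By \eqref{b1}, the exponent $\frac25$ holds in three dimensions as soon as $\Pra\ge\Ra^{\frac25}$, for every slip length. Moreover $\Nu=o(\Ra^{\frac12})$ along any sequence with $\Ra,\Pra\to\infty$, however $\LL$ varies. In two dimensions and at fixed $\LL$, the bound of \cite{BN24} is $\Ra^{\frac5{12}}+\Pra^{-\frac16}\Ra^{\frac12}$, and \eqref{b1} improves both terms when $\Pra\geq1$.

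At $\LL=0$, the bound \eqref{b2} removes the logarithm from the second term of \eqref{cno}. This matters for a given fluid, because at fixed $\Pra$ the bound \eqref{cno} is eventually worse than $\Ra^{\frac12}$. We obtain instead, for fixed $\Pra$,
\[
\limsup_{\Ra\to\infty}\frac{\Nu}{\Ra^{1/2}}\lesssim\Pra^{-\frac12}\quad\text{for no slip},\qquad
\limsup_{\Ra\to\infty}\frac{\Nu}{\Ra^{1/2}}\lesssim\Pra^{-\frac14}\quad\text{for any slip}.
\]
The bound \eqref{b2} also gives the Malkus exponent, up to logarithms, throughout the region $\Pra\ge\Ra^{\frac13}$, $\LL\le\Ra^{-\frac13}$. When $\Pra=\infty$ and $\LL=\Ra^{-\alpha}$, the bound \eqref{b3} becomes, again up to logarithms,
\[
\Nu\lesssim\Ra^{p(\alpha)},\qquad p(\alpha):=\begin{cases}\frac25&\text{if }\alpha\le0,\\ \frac{2-\alpha}5&\text{if }0\le\alpha\le\frac13,\\ \frac13&\text{if }\alpha\ge\frac13.\end{cases}
\]
This joins the best known free-slip and no-slip exponents, and it lies below $\frac25$ for every $\alpha>0$.

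\begin{rem}[What remains open]
Theorem \ref{main} does not lower the exponent $\frac12$ at fixed $\Pra$. It does not lower the exponent $\frac25$ at fixed $\LL>0$ either, although asymptotics and computations for free-slip rolls point to $\frac13$ \cite{CC09,WGLCD20}. At the single point $\LL=0$, $\Pra=\infty$, the bounds of \cite{OS11,CM25} have a better logarithm than ours. For $d=2$ and $\LL=\infty$, the bound of \cite{DJLW26} holds at every $\Pra$.
\end{rem}

As in \cite{CD99,OS11,CNO16}, we bound $\Nu$ by the vertical velocity in a thin layer at the plate, and we split $w$ into horizontal frequency bands. Low frequencies are controlled by the viscous dissipation $E\le\Ra\Nu$. Our main estimate, Proposition \ref{high}, says that high frequencies behave on average as if they solved the steady Stokes system with a bounded force of size $\Ra+E/\Pra$.

The obstacle is that a fluid which slips can sweep small eddies along the plate at high speed, so inertia cannot simply be treated as a force. We test the equation against the whole Stokes evolution of a frequency band, indexed by an auxiliary time $s$. This produces a transport equation in $(s,t,y)$ whose drift is the local slip velocity. We estimate it in $L^1$, where the drift enters only through its divergence. All remaining inertial terms are quadratic in differences of $u$, and so they cost only $E$.

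Several ingredients come from earlier work. Treating inertia in $L^1$ is the idea of \cite{CNO16}, and the commutator identity we use is of Constantin--E--Titi type \cite{CET94}. Removing the sweeping by a local Galilean change of frame goes back to Vasseur \cite{V10}. The inertial terms in \eqref{b1} and \eqref{b2} have the scaling of the vorticity trace estimates of Yang \cite{Y23} and Vasseur--Yang \cite{VY23}, which we do not use. The proof of \eqref{b3} relies on the weight $1/z$ of Doering--Otto--Reznikoff \cite{DOR06}, shifted by the slip length.

\section{Energy Identities and Low-Frequency Bounds}

Constants $c,C>0$, and those implicit in $\lesssim$, depend only on $d$. Given $\tau>0$, we write $\overline f$ for the average of $f$ over $(y,t)\in\T\times(0,\tau)$, and $\|f\|_p:=(\overline{|f|^p})^{1/p}$. If $f$ also depends on $z$, then $\|f(z)\|_p$ is this norm at height $z$. Let
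\[
E:=\int_0^1\|\nabla u(z)\|_2^2\rmd z+\LL^{-1}\|u(0)\|_2^2 ,
\]
where the last term is omitted if $\LL\in\{0,\infty\}$. The fundamental theorem of calculus gives
\begin{equation}\label{ftc}
\|w(z)\|_2^2\le zE,\qquad\|u(z)-u(z')\|_2^2\le|z-z'|E,\qquad\|u(0)\|_2^2\le\LL E ,
\end{equation}
the last for $\LL<\infty$.

\begin{prop}[Energy and flux balance]\label{balance}
The Nusselt number is finite, and $\tau$ can be chosen so that
\begin{equation}\label{tau}
E\le\Ra\Nu,\qquad\big|\overline{(wT-\p_zT)}(z)-\Nu\big|\le2\quad\text{for a.e. }z,\qquad\frac1{\Pra\,\tau|\T|}\int_\Omega|u_0|\le1 .
\end{equation}
\end{prop}

\begin{proof}
Let $j(z):=\overline{(wT-\p_zT)}(z)$ and $N_\tau:=\int_0^1j\rmd z$, so that $\Nu=\limsup N_\tau$. By \eqref{energy} and \eqref{ftc},
\[
E\le\Ra(N_\tau-1)+O(1/\tau),\qquad|N_\tau-1|\le E^{\frac12}.
\]
Hence $N_\tau$ stays bounded as $\tau\to\infty$. Testing \eqref{e2} with functions of $z$ and using $0\le T\le1$ gives $|j'|\le1/\tau$, so $|j-N_\tau|\le1/\tau$. It suffices to take $\tau$ large with $|N_\tau-\Nu|\le\frac12$.
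\end{proof}

We fix such a $\tau$. Theorem \ref{main} is trivial if $\Nu<16$, so we assume $\Nu\ge16$ and set
\begin{equation}\label{params}
\delta:=\frac4\Nu\le\frac14,\qquad r:=\delta+\LL,\qquad F:=\Ra+\frac{\Ra\Nu}{\Pra}.
\end{equation}

\begin{lemma}[Localization]\label{loc}
We have
\begin{equation}\label{nuloc}
\Nu\le2\sup_{0<z_0\le\delta}\|w(z_0)\|_1 .
\end{equation}
Consequently $\Nu\le4\Ra^{\frac12}$, $E\le4\Ra^{\frac32}$ and $\delta^2\Ra\ge1$.
\end{lemma}

\begin{proof}
Averaging $j$ over $(0,\delta)$ gives $\Nu-2\le\delta^{-1}+\sup_{z_0\le\delta}\|w(z_0)\|_1$, which implies \eqref{nuloc}. The other statements follow from $\|w(z_0)\|_1\le(\delta E)^{\frac12}\le2\Ra^{\frac12}$.
\end{proof}

Fix a smooth $\varrho\ge0$, supported in $(\frac12,2)$, with $\sum_{k\in2^{\mathbb Z}}\varrho(\cdot/k)=1$ on $(0,\infty)$. Let $P_k$ be the Fourier multiplier in $y$ with symbol $\varrho(|\xi|/k)$, and let $P_{\le K}:=\sum_{k\le K}P_k$. The letters $k$ and $K$ always denote powers of two. Since $w$ has zero horizontal mean, $w=\sum_kP_kw$.

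\begin{lemma}[Low frequencies]\label{low}
For $K\ge1$ and $0<z_0\le\delta$,
\begin{align}
\|P_{\le K}w(z_0)\|_2&\lesssim\delta(KE)^{\frac12},\label{low1}\\
\|P_{\le K}w(z_0)\|_2&\lesssim\delta K(rE)^{\frac12}\qquad\text{if }\LL<\infty.\label{low2}
\end{align}
\end{lemma}

\begin{proof}
Let $f:=P_{\le K}\p_zw=-\nabla_y\cdot P_{\le K}v$. The left side is at most $\delta\sup_{z\le\delta}\|f(z)\|_2$. We have $\int_0^1\|f\|_2^2\rmd z\lesssim E$ and $\int_0^1\|\p_zf\|_2^2\rmd z\lesssim K^2E$. Therefore $\sup_z\|f(z)\|_2^2\lesssim KE$, which gives \eqref{low1}. For $z\le\delta$, \eqref{ftc} yields $\|f(z)\|_2\lesssim K\|v(z)\|_2\lesssim K(rE)^{\frac12}$, which gives \eqref{low2}.
\end{proof}

Without inertia, friction improves \eqref{low1}.

\begin{lemma}[Weighted energy balance]\label{weighted}
If $\Pra=\infty$ and $\LL<\infty$, then for $K\geq1$ and $0<z_0\le\delta$,
\begin{equation}\label{low3}
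\|P_{\le K}w(z_0)\|_2\lesssim\delta\big(K\,\Theta(r)\,\Ra\Nu\big)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a time and a Fourier mode $\xi\ne0$. Let $\kappa:=|\xi|$ and $D:=\p_z^2-\kappa^2$. The Stokes system gives $D^2\hat w=\Ra\,\kappa^2\hat T$, with
\[
\hat w(0)=\hat w(1)=0,\qquad\LL\hat w''(0)=\hat w'(0),\qquad\LL\hat w''(1)=-\hat w'(1).
\]
Put $\zeta:=z+r$ and $\hat w=\zeta\eta$. Then $D\hat w=\zeta D\eta+2\eta'$ and $D^2\hat w=\zeta D^2\eta+4D\eta'$. Let a star denote complex conjugation. Since $\eta$ vanishes at both ends, integration by parts gives
\begin{align*}
\re\int_0^1\frac{\hat w^*}\zeta D^2\hat w\rmd z
&=\int_0^1\zeta|D\eta|^2\rmd z-2\re\int_0^1\eta'^*D\eta\rmd z-\big[\zeta\re(\eta'^*\eta'')\big]_0^1\\
&=\int_0^1\zeta|D\eta|^2\rmd z-\big[|\eta'|^2+\zeta\re(\eta'^*\eta'')\big]_0^1 .
\end{align*}
At the ends, $\hat w'=\zeta\eta'$ and $\hat w''=\zeta\eta''+2\eta'$. So the boundary terms vanish if $\LL=0$, and otherwise they contribute
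\[
\Big(\frac{1+r}\LL+1\Big)|\eta'(1)|^2+\Big(\frac r\LL-1\Big)|\eta'(0)|^2\ge0 .
\]
We divide by $\kappa^2$, sum over $\xi$ and average in time. This gives
\[
Y:=\frac1\tau\int_0^\tau\sum_{\xi\ne0}\kappa^{-2}\int_0^1\zeta|D\eta|^2\rmd z\rmd t\le\Ra\int_0^1\frac{\overline{wT}}\zeta\rmd z .
\]
By \eqref{tau}, $\overline{wT}\le2\Nu+\p_z\overline T$. Also $\int_0^1\zeta^{-1}\p_z\overline T\rmd z=-r^{-1}+\int_0^1\zeta^{-2}\overline T\rmd z\le0$. Hence $Y\le2\Ra\Nu\log(1+1/r)$.

The Dirichlet Green function of $-D$ on $(0,1)$, evaluated at $(z_0,z)$, is at most $z_0e^{-\kappa|z-z_0|}$. Using $\zeta\ge r$ and $\zeta(z_0)\le2r$, the Cauchy--Schwarz inequality gives
\[
|\hat w(z_0)|^2\le4r^2\,\frac{\delta^2}{\kappa r}\int_0^1\zeta|D\eta|^2\rmd z .
\]
Summing over $\kappa\le2K$ yields $\|P_{\le K}w(z_0)\|_2^2\lesssim\delta^2KrY$, which is \eqref{low3}.
\end{proof}

\section{Proof of Theorem \ref{main}}

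Throughout this section $0<z_0\le\delta$, and $k_0\geq1$ is the largest power of two not exceeding $\Ra^{\frac16}$. By Lemma \ref{loc},
\begin{equation}\label{tiny}
e^{-ck}E^{\frac12}\lesssim k^{-1}\qquad\text{for }k\ge k_0 .
\end{equation}
We regard $u$ and $T$ as functions on $\Sigma:=\R^{d-1}\times(0,1)$ that are periodic in $y$. To a scalar $\Psi$ on $\Sigma$ we associate the divergence-free field
\[
\varphi[\Psi]:=(\nabla_y\p_z\Psi,\,-\Delta_y\Psi).
\]
If $\Psi$ is smooth and Schwartz in $y$, then $\nabla_y\cdot v=-\p_zw$ and $w|_{\p\Sigma}=0$ give
\begin{equation}\label{pair}
\int_\Sigma u\cdot\varphi[\Psi]=-\int_\Sigma w\,\Delta\Psi .
\end{equation}

The next proposition supplies our test functions. They describe the Stokes evolution in a half space of the functional $u\mapsto P_kw(0,z_0)$, cut off near the upper plate. The proof is an explicit computation, given in Appendix \ref{app}.

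\begin{prop}[Test functions]\label{test}
For each $k\ge1$ there is a smooth real family $(\Psi_s)_{s>0}$ on $\overline\Sigma$. Each $\Psi_s$ is Schwartz in $y$, has Fourier support in $\frac k2\le|\xi|\le2k$, and vanishes for $z\ge\frac34$. Set $\varphi_s:=\varphi[\Psi_s]$ and
\begin{gather*}
q(s,t,y):=\int_\Sigma u(y+y',z,t)\cdot\varphi_s(y',z)\rmd y'\rmd z,\qquad R_s:=\p_s\Delta\Psi_s-\Delta^2\Psi_s,\\
\cA_k(z):=\int_0^\infty\!\!\int|\varphi_s|\rmd y\rmd s,\qquad
\cB_k(z):=\int_0^\infty\!\!\int(1+k|y|)^2\big(k|\varphi_s|+|\nabla\varphi_s|\big)\rmd y\rmd s .
\end{gather*}
Then the following hold.
\begin{enumerate}
\item[(a)] At $z=0$ we have $\Psi_s=0$ and $\LL\p_z^2\Psi_s=\p_z\Psi_s$, which means $\p_z^2\Psi_s=0$ if $\LL=\infty$. Moreover $\int_0^\infty\int_\Sigma|R_s|\lesssim e^{-ck}$.
\item[(b)] In the norm $\|\cdot\|_2$, $q(s)$ tends to $0$ as $s\to\infty$ and to a limit $q(0)$ as $s\to0$. This limit satisfies $\|q(0)-P_kw(z_0)\|_2\lesssim e^{-ck}E^{\frac12}$.
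\item[(c)] We have $\sup_z\cA_k\lesssim k^{-1}$ and $\int_0^1(1+k|z-z_0|)\cB_k\rmd z\lesssim\min\{\delta,k^{-1}\}$.
\item[(d)] If $kr\le1$, then $\int_0^1\cA_k\rmd z\lesssim\delta r$. If $r\le1$, then for all $f\in H^1(0,1)$,
\[
\sum_{1\le k\le1/r}\int_0^1\cB_kf^2\rmd z\lesssim\delta r\Big(\frac{f(0)^2}r+\int_0^1|f'|^2\rmd z\Big).
\]
\end{enumerate}
\end{prop}

\begin{lemma}[Transport equation]\label{transport}
Let $V\in L^2(0,\tau;H^1(\T))$ be a horizontal vector field, and let $\tilde u:=u(y+y',z,t)-V(y,t)$. Then
\begin{equation}\label{qeq}
\Pra^{-1}(\p_t+V\cdot\nabla_y)q-\p_sq=S:=S_1+S_2+S_3,
\end{equation}
where
\[
S_1:=\Ra\int_\Sigma T\,\varphi_s\cdot e_d,\qquad S_2:=\frac1\Pra\int_\Sigma\tilde u\otimes\tilde u:\nabla\varphi_s,\qquad S_3:=\int_\Sigma w\,R_s .
\]
The integrals are in $(y',z)$, with $T$ and $w$ evaluated at $(y+y',z,t)$.
\end{lemma}

\begin{proof}
The periodization of a translate of $\varphi_s$ is admissible in \eqref{weak}. By Proposition \ref{test}(a) it satisfies the Navier condition. So the viscous and friction terms on the left of \eqref{weak} add up to $-\int u\cdot\Delta\varphi_s$. Since $\Delta\varphi_s=\varphi[\Delta\Psi_s]$, the identity \eqref{pair} gives
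\[
\int_\Sigma u\cdot\Delta\varphi_s=-\int_\Sigma w\,\Delta^2\Psi_s=\p_sq+S_3 .
\]
The field $\tilde u$ is divergence free in $(y',z)$ and tangent to the plates, so $\int\tilde u\cdot\nabla\varphi_s=0$. Hence
\[
\int_\Sigma\tilde u\otimes\tilde u:\nabla\varphi_s=\int_\Sigma u\otimes u:\nabla\varphi_s-\int_\Sigma u\cdot(V\cdot\nabla_{y'})\varphi_s=\int_\Sigma u\otimes u:\nabla\varphi_s+V\cdot\nabla_yq .
\]
Inserting both identities in \eqref{weak} proves \eqref{qeq}.
\end{proof}

The function $q$ is a trigonometric polynomial in $y$ and is smooth in $s>0$. If $\Pra<\infty$, it is also absolutely continuous in $t$. This justifies the chain rule used below.

Two error terms will appear twice. For $k\ge k_0$, Proposition \ref{test}(a),(c) together with \eqref{ftc}, \eqref{tau} and \eqref{tiny} gives
\begin{equation}\label{errors}
\int_0^\infty\|S_3(s)\|_1\rmd s\lesssim\frac1k,\qquad I_k:=\frac1{\Pra\,\tau|\T|}\int_0^\infty\!\!\int_\T|q(s,0,y)|\rmd y\rmd s\lesssim\frac1k ,
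\end{equation}
with $I_k:=0$ if $\Pra=\infty$. We can now prove the main estimate.

\begin{prop}[High frequencies]\label{high}
For every $k\ge k_0$ and every slip length,
\begin{equation}\label{highb}
\|P_kw(z_0)\|_1\lesssim\frac{\delta F}k .
\end{equation}
\end{prop}

\begin{proof}
Multiply \eqref{qeq} by $\operatorname{sign}q$, average in $(y,t)$ and integrate in $s$. The term at $t=\tau$ has a favourable sign, and the drift term is integrated by parts. With Proposition \ref{test}(b) we find
\begin{equation}\label{L1}
\|q(0)\|_1\le I_k+\int_0^\infty\Big(\|S(s)\|_1+\Pra^{-1}\|\nabla_y\cdot V\|_2\,\|q(s)\|_2\Big)\rmd s .
\end{equation}
We choose
\[
\ell:=\max\{\delta,k^{-1}\},\qquad V:=\frac1\ell\int_0^\ell v\rmd z .
\]
Then $\|\nabla_yV\|_2^2\le E/\ell$, so $\|V(\cdot+y')-V\|_2^2\le|y'|^2E/\ell$. By \eqref{ftc}, $\|u(z)-V\|_2^2\lesssim(z+\ell)E$. Since $z_0\le\ell$ and $k^{-1}\le\ell$, these bounds combine to
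\begin{equation}\label{incr}
\|u(\cdot+y',z)-V\|_2^2\lesssim\ell E\,(1+k|y'|)^2(1+k|z-z_0|).
\end{equation}
Note that $\ell\min\{\delta,k^{-1}\}=\delta/k$. Using $|T|\le1$, \eqref{incr} and Proposition \ref{test}(c), we obtain
\[
\int_0^\infty\|S_1\|_1\rmd s\le\frac\Ra k\int_0^1\cB_k\rmd z\lesssim\frac{\delta\Ra}k,\qquad
\int_0^\infty\|S_2\|_1\rmd s\lesssim\frac{\ell E}\Pra\min\{\delta,k^{-1}\}=\frac{\delta E}{k\Pra}.
\]
The field $\varphi_s$ has zero integral in $y'$, so $q=\int\tilde u\cdot\varphi_s$. Another use of \eqref{incr} and Proposition \ref{test}(c) gives $\int_0^\infty\|q(s)\|_2\rmd s\lesssim(\ell E)^{\frac12}\delta/k$. Therefore the last term in \eqref{L1} is also $\lesssim\delta E/(k\Pra)$.

It remains to account for the errors \eqref{errors} and for the difference $q(0)-P_kw(z_0)$. All of these are $O(1/k)$. Since $\delta F\ge1$ and $E\le\Ra\Nu$, we arrive at \eqref{highb}.
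\end{proof}

At wavelengths longer than $r$ the plate acts as a no-slip wall, and no moving frame is needed.

\begin{prop}[Intermediate frequencies]\label{mid}
If $\LL<\infty$, then
\begin{equation}\label{midb}
\Big\|\sum_{k_0<k\le1/r}P_kw(z_0)\Big\|_1\lesssim\delta r\Big(\Ra(\log\Ra)^{\frac12}+\frac{\Ra\Nu}\Pra\Big).
\end{equation}
\end{prop}

\begin{proof}
We may assume that the sum is not empty. Take $V=0$ and integrate \eqref{qeq} along its characteristics:
\[
q(0,t,y)=q(\Pra\,t,0,y)+\int_0^{\Pra\,t}S\Big(s,t-\frac s\Pra,y\Big)\rmd s .
\]
If $\Pra=\infty$, this reads $q(0,t,y)=\int_0^\infty S(s,t,y)\rmd s$. Let $b_k$ be the contribution of $S_1$. The first term on the right has $\|\cdot\|_1$ norm at most $I_k$. So \eqref{tiny}, \eqref{errors} and Proposition \ref{test}(b) give
\[
\|P_kw(z_0)-b_k\|_1\lesssim\frac1\Pra\int_0^1\cB_k(z)\|u(z)\|_2^2\rmd z+\frac1k .
\]
Apply Proposition \ref{test}(d) to $f(z)=\|u(z)\|_2$. Since $f(0)^2\le\LL E\le rE$ and $\int_0^1|f'|^2\le E$, we obtain
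\[
\sum_{k_0<k\le1/r}\|P_kw(z_0)-b_k\|_1\lesssim\frac{\delta rE}\Pra+1 .
\]
The constant is harmless, because $\delta r\Ra\ge\delta^2\Ra\ge1$.

Proposition \ref{test}(d) also gives $|b_k|\lesssim\delta r\Ra$. Each $b_k$ has Fourier support in $\frac k2\le|\xi|\le2k$. There are $O(\log\Ra)$ values of $k$ in the sum, since $1/r\le\Ra^{\frac12}$. By Plancherel's theorem, $\|\sum_kb_k\|_2\lesssim\delta r\Ra(\log\Ra)^{\frac12}$, and \eqref{midb} follows.
\end{proof}

\begin{proof}[Proof of \eqref{b1}]
Let $K\ge k_0$. We use \eqref{low1} for $k\le K$ and sum \eqref{highb} over $k>K$. Inserting the result in \eqref{nuloc} and recalling $\delta=4/\Nu$, we get
\[
\Nu^2\lesssim(K\Ra\Nu)^{\frac12}+\frac FK .
\]
The two terms balance at $K_*=(F^2/(\Ra\Nu))^{\frac13}$. Since $K_*\ge(\Ra/\Nu)^{\frac13}\gtrsim\Ra^{\frac16}$, we may take $K\geq k_0$ comparable to $K_*$. Then $\Nu^6\lesssim\Ra\Nu F$, that is,
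\[
\Nu^5\lesssim\Ra^2+\Pra^{-1}\Ra^2\Nu .
\]
This implies \eqref{b1}.
\end{proof}

\begin{proof}[Proof of \eqref{b2}]
We use \eqref{low2} for $k\le k_0$ and \eqref{midb} for $k_0<k\le1/r$. For $k>\max\{k_0,1/r\}$ we use \eqref{highb}, and these terms sum to $O(\delta rF)$. Thus \eqref{nuloc} gives
\[
\Nu^2\lesssim k_0(r\Ra\Nu)^{\frac12}+r\Big(\Ra(\log\Ra)^{\frac12}+\frac{\Ra\Nu}\Pra\Big).
\]
The first term is at most $r\Ra+\Ra^{\frac13}\Nu$. Since $r=4/\Nu+\LL$, it follows that
\[
\Nu^2\lesssim\Ra^{\frac13}\Nu+\frac{\Ra(\log\Ra)^{\frac12}}\Nu+\frac\Ra\Pra+\LL\Ra(\log\Ra)^{\frac12}+\frac{\LL\Ra\Nu}\Pra .
\]
Comparing the left side with the largest term on the right proves \eqref{b2}.
\end{proof}

\begin{proof}[Proof of \eqref{b3}]
For $\LL=\infty$ this is \eqref{b1}, so let $\LL<\infty$. Now $F=\Ra$, and \eqref{low3} replaces \eqref{low1}. For $K\ge k_0$ we obtain
\[
\Nu^2\lesssim\big(K\,\Theta(r)\,\Ra\Nu\big)^{\frac12}+\frac\Ra K .
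\]
Since $\Theta\le1$, we may take $K$ comparable to $(\Ra/(\Theta(r)\Nu))^{\frac13}\gtrsim\Ra^{\frac16}$. This gives $\Nu^5\lesssim\Ra^2\Theta(r)$. The function $\Theta$ is concave and vanishes at $0$, so
\[
\Theta(r)\le\Theta(\LL)+\Theta(\delta)\lesssim\Theta(\LL)+\frac{\log\Ra}\Nu .
\]
The bound \eqref{b3} follows.
\end{proof}

\appendix
\section{Some kernel estimates}\label{app}

Here we prove Proposition \ref{test}. Let
\[
\cU:=\Big\{\kappa\in\mathbb C:\ \operatorname{dist}\big(\kappa,[\tfrac k2,2k]\big)\le\tfrac k{20}\Big\}.
\]
On $\cU$ we have $\re\kappa\ge\frac9{20}k$ and $\re\kappa^2\ge\frac15k^2$. Suppose that $\Phi$ is holomorphic near $\cU$, and let $\mathcal K$ be the kernel on $\R^{d-1}$ with symbol $\xi^\gamma\varrho(|\xi|/k)\Phi(|\xi|)$, where $|\gamma|\le4$. By Cauchy's estimates, each derivative of the symbol costs a factor $k^{-1}$. Integration by parts in $\xi$ then gives
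\begin{equation}\label{mult}
\int(1+k|y|)^2|\mathcal K(y)|\rmd y\lesssim k^{|\gamma|}\sup_\cU|\Phi| .
\end{equation}
It is therefore enough to estimate one-dimensional profiles, uniformly in $\kappa\in\cU$.

\subsection*{Step 1: construction}
For $\re\nu>0$, the Dirichlet Green function of $\nu^2-\p_z^2$ on $(0,\infty)$ is
\[
G_\nu(z,z'):=\frac{e^{-\nu|z-z'|}-e^{-\nu(z+z')}}{2\nu},\qquad|G_\nu(z,z')|\le\min\{z,z',|\nu|^{-1}\}\,e^{-\re\nu\,|z-z'|}.
\]
For $\kappa\in\cU$ and $\re\mu>0$, define
\begin{gather*}
m(z):=\int_0^\infty G_\mu(z,z')e^{-\kappa z'}\rmd z'=\frac{e^{-\kappa z}-e^{-\mu z}}{\mu^2-\kappa^2},\qquad\beta:=\frac{\mu+\kappa}{1+\LL(\mu+\kappa)},\\
H(z):=G_\mu(z,z_0)-\beta m(z_0)e^{-\mu z},
\end{gather*}
with $\beta:=0$ if $\LL=\infty$. These functions are holomorphic in $(\mu,\kappa)$. The choice of $\beta$ ensures that
\begin{equation}\label{bc}
\int_0^\infty e^{-\kappa z}H\rmd z=m(z_0)\Big(1-\frac\beta{\mu+\kappa}\Big)=-\LL H(0)
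\end{equation}
if $\LL<\infty$, and that $H(0)=0$ if $\LL=\infty$.

Let $\mathcal C_s$ be the contour $\{a+\sigma e^{\pm i\pi/3}:\sigma\ge0\}$, oriented upward, where $a:=s^{-\frac12}+k/10$. Set
\[
h(s,z):=\frac1{\pi i}\int_{\mathcal C_s}e^{(\mu^2-\kappa^2)s}H(z)\,\mu\rmd\mu,\qquad g(s,z):=\int_0^\infty G_\kappa(z,z')h(s,z')\rmd z' .
\]
On the contour we write $M:=|\mu|$. Then $M\ge a$, $\re\mu\ge M/2$ and $|{\rm d}\mu|\le2\,{\rm d}M$. Moreover $\re\mu^2\le2a^2-\sigma^2/4\le4/s+k^2/25-\sigma^2/4$, so that
\begin{equation}\label{exp}
|e^{(\mu^2-\kappa^2)s}|\lesssim e^{-cM^2s}.
\end{equation}
By Cauchy's theorem the integral does not change if $a>0$ is varied. The first term of $H$ contributes $e^{-\kappa^2s}$ times the Dirichlet heat kernel with pole $z_0$. Hence $h$ is smooth for $s>0$ and solves $\p_sh=(\p_z^2-\kappa^2)h$.

The function $g$ satisfies $(\kappa^2-\p_z^2)g=h$, and
\[
g(s,0)=0,\qquad\p_zg(s,0)=\int_0^\infty e^{-\kappa z}h\rmd z,\qquad\p_z^2g(s,0)=-h(s,0).
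\]
So \eqref{bc} is the Navier condition for $g$. The function $\p_sg+h$ decays in $z$ and is annihilated by $\kappa^2-\p_z^2$, which gives
\begin{equation}\label{gs}
\p_sg=-h+h(s,0)e^{-\kappa z}.
\end{equation}

Let $\psi_s(y,z)$ be the kernel with symbol $\varrho(|\xi|/k)g(s,z)$, where $\kappa=|\xi|$. Then $\p_s\Delta\psi_s=\Delta^2\psi_s$. Fix a smooth $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$, and define
\[
\Psi_s:=\chi(z)\psi_s .
\]
This family satisfies the boundary conditions in (a).

\subsection*{Step 2: pointwise bounds}
Let $\mu\in\mathcal C_s$, so that $M\ge k/10$. We have $|\beta|\le|\mu+\kappa|\lesssim M$. The integral formula for $m$ gives $|m(z_0)|\lesssim\min\{\delta,M^{-1}\}M^{-1}e^{-ckz_0}$. Hence
\begin{equation}\label{H1}
|H(z)|\lesssim\min\{\delta,M^{-1}\}\big(e^{-cM|z-z_0|}+e^{-ckz_0-cMz}\big).
\end{equation}

If $Mr\le1$, the two terms of $H$ nearly cancel. Indeed $m(0)=0$, $m'(0)=(\mu+\kappa)^{-1}$, and $m''=\kappa^2m-e^{-\mu z}=O(1)$. Also $\beta=(\mu+\kappa)(1+O(M\LL))$. Therefore $\beta m(z_0)=z_0(1+O(Mr))$. For $z>z_0$,
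\[
G_\mu(z,z_0)=\mu^{-1}\sinh(\mu z_0)\,e^{-\mu z}=z_0(1+O(Mr))e^{-\mu z}.
\]
Using \eqref{H1} for $z<z_0$, we conclude that
\begin{equation}\label{H2}
|H(z)|\lesssim\delta Mr\,e^{-cMz}+\delta\,\mathbf 1_{\{z<z_0\}}\qquad\text{if }Mr\le1 .
\end{equation}

Let $\widetilde H(M,z)$ be the right side of \eqref{H1}. In Step 4 we replace it by the right side of \eqref{H2} on the range $Mr\le1$. With either choice, \eqref{exp} and Fubini's theorem give
\begin{equation}\label{calH}
\cH(z):=\int_0^\infty\sup_\cU|h(s,z)|\rmd s\lesssim\int_{k/10}^\infty\widetilde H(M,z)\frac{{\rm d}M}M .
\end{equation}
The formula for $G_\kappa$ shows that
\begin{equation}\label{Gamma}
k^2|G_\kappa|+k|\p_zG_\kappa|\lesssim\Gamma(z,z'):=k\,e^{-ck|z-z'|}\big(\min\{1,kz'\}+\mathbf 1_{\{z<z'\}}\big).
\end{equation}
Thus $\cG(z):=\int_0^\infty\Gamma(z,z')\cH(z')\rmd z'$ controls $\int_0^\infty\sup_\cU(k^2|g|+k|\p_zg|)\rmd s$. Since $\p_z^2g=\kappa^2g-h$ and $k\ge1$, the estimate \eqref{mult} yields
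\begin{equation}\label{AB}
\cA_k\lesssim\cG,\qquad\cB_k\lesssim k(\cH+\cG).
\end{equation}

\subsection*{Step 3: proof of (a), (b) and (c)}
From \eqref{H1}, \eqref{calH} and \eqref{Gamma} we obtain, after decreasing $c$,
\begin{equation}\label{gen}
\int_0^\infty e^{ck|z-z_0|}\cH\rmd z\lesssim\frac{\min\{\delta,k^{-1}\}}k,\qquad\cG(z)\lesssim\min\{\delta,k^{-1}\}\,e^{-ck|z-z_0|}.
\end{equation}
Together with \eqref{AB}, this proves (c).

The remainder $R_s=[\Delta,\chi]\p_s\psi_s-[\Delta^2,\chi]\psi_s$ is supported in $\frac12\le z\le\frac34$, where $z-z_0\ge\frac14$. By \eqref{gs}, its symbol is a combination of $g$, $\p_zg$, $h$, $\p_zh$ and $h(s,0)e^{-\kappa z}$, with coefficients polynomial in $\kappa$. On this range of $z$, the integral in $s$ of each of these terms is $O(e^{-ck})$, uniformly in $\kappa\in\cU$. For $g$ and $\p_zg$ this follows from \eqref{gen}. For $h$ and $\p_zh$ it follows from $|H|+|\p_zH|\lesssim e^{-cM}$, arguing as in \eqref{calH}. For the last term it follows from $\cH(0)\lesssim k^{-1}$. Now \eqref{mult} completes the proof of (a).

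By \eqref{pair}, the Fourier coefficients of $q$ are
\[
\varrho(\kappa/k)\int_0^1\hat w\,\big(\chi h-2\chi'\p_zg-\chi''g\big)\rmd z,\qquad\kappa=|\xi| .
\]
Only finitely many of them are nonzero, and $\hat w\in L^2(0,\tau;H^1_0(0,1))$. They tend to zero as $s\to\infty$, by \eqref{exp}.

As $s\to0$, the heat kernel tends in $H^{-1}(0,\infty)$ to the Dirac mass at $z_0$. The second term of $H$ has $H^{-1}$ norm $O(M^{-\frac52})$. Since $M\ge s^{-\frac12}$, it contributes $O(s^{\frac14})$ to $h$ in that norm. Therefore $h(s)$ tends in $H^{-1}$ to the Dirac mass, and $g(s)\to G_\kappa(\cdot,z_0)$ in $H^1$. Finally, $G_\kappa(\cdot,z_0)$ and its derivative are $O(e^{-ck})$ on the support of $\chi'$. With \eqref{ftc}, this proves (b).

\subsection*{Step 4: proof of (d)}
Let $kr\le1$, and put $\rho:=r+M^{-1}$. Then $k\rho\lesssim1$ for $M\ge k/10$. Using \eqref{H1} when $Mr>1$ and \eqref{H2} when $Mr\le1$, we find
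\begin{equation}\label{mass}
\int_0^\infty\widetilde H(M,z)\Big(1+\frac z\rho\Big)^3\rmd z\lesssim\delta\min\{r,M^{-1}\}.
\end{equation}
By \eqref{Gamma},
\[
\int_0^\infty\Gamma(z,z')(1+kz)^2\rmd z\lesssim kz'(1+kz')^2\lesssim k\rho\Big(1+\frac{z'}\rho\Big)^3 .
\]
Since $\rho\min\{r,M^{-1}\}\le2r/M$, the bounds \eqref{calH} and \eqref{mass} give
\begin{equation}\label{Gmass}
\int_0^\infty(1+kz)^2\cG\rmd z\lesssim\delta rk\int_{k/10}^\infty\frac{{\rm d}M}{M^2}\lesssim\delta r .
\end{equation}
In view of \eqref{AB}, this proves the first assertion of (d).

Given $f\in H^1(0,1)$, define the nondecreasing function
\[
W(\lambda):=\Big(|f(0)|+\lambda\int_0^1\frac{|f'(z)|}{\lambda+z}\rmd z\Big)^2,\qquad\lambda>0 .
\]
Then $f(z)^2\le(1+z/\lambda)^2W(\lambda)$ for all $z$ and $\lambda$. Hilbert's inequality gives
\[
X:=\int_r^\infty\frac{W(\lambda)}{\lambda^2}\rmd\lambda\lesssim\frac{f(0)^2}r+\int_0^1|f'|^2\rmd z .
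\]
We now restore the index $k$ on $\cH$ and $\cG$. By \eqref{Gmass},
\[
\sum_{1\le k\le1/r}k\int_0^1\cG_kf^2\rmd z\lesssim\delta r\sum_{k\le1/r}kW(1/k)\lesssim\delta rX .
\]
The sum of the dyadic $k\le\min\{10M,1/r\}$ is $O(\min\{M,1/r\})$. So \eqref{calH} and \eqref{mass} give
\[
\sum_{1\le k\le1/r}k\int_0^1\cH_kf^2\rmd z\lesssim\delta\int_0^\infty\min\Big\{Mr,\frac1{Mr}\Big\}W\Big(r+\frac1M\Big)\frac{{\rm d}M}M\lesssim\delta rX .
\]
In the last step we substituted $\lambda=r+M^{-1}$ and used $\min\{r(\lambda-r)^{-2},r^{-1}\}\le4r\lambda^{-2}$. By \eqref{AB}, the last two displays prove the second assertion of (d).\qed

\end{document}
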